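# Crossover law and spreading exponents of the site-diluted Susceptible-Infectious-Recovered model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the stochastic Susceptible-Infectious-Recovered (SIR) model on site-diluted lattices show a long transient before the exponents of dynamic isotropic percolation (DyIP) emerge. We treat this problem rigorously in every dimension $d\ge2$. At the site percolation threshold, we prove that the spreading exponents are those of DyIP for every recovery probability $a$. On the critical line near that threshold, the transient survival probability is asymptotically the percolation magnetization in a field $e^{-at}$. Assuming the standard power laws of critical percolation, we obtain the whole survival curve at the threshold up to constant factors. It is exponential until $t_\times=(d_{\rm f}/z)\,a^{-1}\ln(1/a)$, and a power law with its time origin shifted by $t_\times$ afterwards. Under the same assumption, broadly distributed recovery rates change the survival exponent continuously, despite the Harris criterion. Away from the threshold, we prove that the time-dependent outbreak size has no multiscaling in any integer disorder moment.

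## I. Introduction

Frozen impurities may or may not change the scaling laws at an absorbing-state transition. An epidemic that confers immunity is expected to belong to the DyIP universality class [1]. The correlation length exponent of this class obeys $d\nu>2$, so the Harris criterion [2] predicts stability against weak disorder. The criterion does not address strong dilution, nor the time needed to reach the asymptotic regime.

Mukhamadiarov and Täuber [3] studied both questions by simulating the SIR model on site-diluted square and cubic lattices. Near the percolation threshold $\rho^*$ they found a steep, apparently algebraic decay of the survival probability. It gave way to the DyIP law only in large systems, and it vanished for fast recovery. They attributed it to a delay of order $1/a$ in the recovery of small clusters, and left a closer analysis open.

We confirm this mechanism and make it quantitative. A cluster of $k$ quickly infected sites stays active for a time close to $a^{-1}\ln k$. The transient is therefore exponential rather than algebraic, and its duration exceeds $1/a$ by a logarithmic factor with a universal coefficient.

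Theorem 1 gives the transient with its exact amplitude, on the critical line as well as at its endpoint. Theorem 2 proves that the exponents at the endpoint are those of DyIP. Neither assumes scaling. Theorem 3 derives the complete crossover from the power laws of ordinary percolation. Theorems 4 and 5 concern the time evolution in individual samples above $\rho^*$.

We close with the most closely related literature. Ódor [4], and recently Deng, Zhang, Chen and Ódor [5], found numerically that DyIP scaling survives strong disorder in the infection rates. Ferraz and Lima [6] reported non-universal exponents under bond dilution. Vojta and Lee [7] summed single-cluster lifetimes over the cluster size distribution for the contact process, an idea we also use. The logarithmic effect of the longest infectious period is known for epidemics on random graphs [8]. Rigorous comparisons between single samples and disorder averages exist for planar Voronoi percolation [9] and for percolation on Galton–Watson trees [10]. Our Lemma adapts an argument of Schramm and Steif [11], with the exploration from a ghost field used by Hutchcroft [12].

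Section II defines the model. Section III contains the theorems and their proofs, and Sec. IV summarizes them and states what remains open.

## II. Model Description

Each site $x\in\mathbb Z^d$ is independently occupied ($\eta_x=1$) with probability $\rho$, and vacant otherwise. We use the infinite-volume form of the algorithm of Ref. [3]. Each site is updated at unit rate. At an update, an infectious site makes an independent infection trial, with success probability $r\in(0,1]$, toward each of its $2d$ neighbors. It then recovers with probability $a\in(0,1]$. Initially only the origin is infectious.

As in Ref. [13], we draw in advance, independently for each site, the waiting times and trials that would follow its infection. These determine two things:

- The infectious period $D_x$ is a sum of a geometric number of waiting times. It is exponential with rate $a$.
- The delay $\tau(x,y)$ is the time until the first successful trial toward the neighbor $y$. It is infinite if $x$ recovers without such a success, or if $x$ is vacant.

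Let $T(y)$ be the least total delay of a path from $0$ to $y$. It does not depend on the variables of $y$. An occupied site $y$ is infectious during $[T(y),T(y)+D_y)$. Since finite delays obey $\tau(x,y)\le D_x$, the epidemic is alive at time $t$ exactly when some eventually infected site has $T(y)+D_y>t$.

We write $\langle\cdot\rangle$ for the average over the dynamics at fixed $\eta$, and $\mathbb E,\mathbb P$ for the full average. The survival probability in a given sample is $P_s^\eta(t)$, and $P_s(t)=\mathbb E P_s^\eta(t)$. The critical density $\rho_c(r,a)$ is the threshold for an infinite outbreak. Until stated otherwise, the origin is conditioned to be occupied.

Let $\mathcal C$ be the occupied cluster of the origin, and let $\ell(x)$ be the length of a shortest path in $\mathcal C$ from $0$ to $x$. DyIP is the growth of $\mathcal C$ by one shell of constant $\ell$ per time step, at $\rho=\rho^*$. Marking that density by a star, we define

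$$
\Gamma(n)=\mathbb P_*\Big(\sup_{x\in\mathcal C}\ell(x)>n\Big),\qquad
G_w(n)=\mathbb E_*\!\!\sum_{x\in\mathcal C:\ \ell(x)\le n}\!\!w(x),\qquad
m(h)=\mathbb E_*\big[1-(1-h)^{|\mathcal C|}\big].
$$

The function $m$ is the magnetization of critical percolation. The DyIP exponents $\delta,\theta_{\rm R},z$ are defined by $\Gamma\sim n^{-\delta}$, $G_1\sim n^{\theta_{\rm R}}$ and $G_{|x|^2}\sim n^{\theta_{\rm R}+2/z}$. The SIR counterpart of $G_w$ is

$$
R_w(t)=\mathbb E\sum_{x\in\mathcal C:\ T(x)\le t}w(x).
$$

The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$. Where explicitly stated, we assume the standard scaling laws of critical percolation: for $n,k\ge1$,

$$
\Gamma(n)\le Cn^{-\delta},\qquad G_1(n)\le Cn^{\theta_{\rm R}},\qquad \mathbb P_*(|\mathcal C|\ge k)\asymp k^{-\sigma}. \tag{1}
$$

Here $\delta,\theta_{\rm R}>0$ and $\sigma=\delta/d_\ell<1$, where $d_\ell=\delta+\theta_{\rm R}$. In terms of the fractal dimension, $d_\ell=d_{\rm f}/z$ [3]. Equation (1) implies

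$$
m(h)\asymp\mathbb E_*\min\{1,h|\mathcal C|\}\asymp h^\sigma .
$$

We also use two classical facts [14]. Increasing functions of independent variables are positively correlated (the Harris–FKG inequality). Hammersley's lower bound on critical connection probabilities gives $\Gamma(n)\ge cn^{1-d}$ for $n\ge1$.

## III. Results

We begin with the part of the critical line where infection is much faster than recovery.

**Theorem 1.** *Let $\varepsilon=2da/r<1-\rho^*$. Then $\rho^*\le\rho_c\le\rho^*/(1-\varepsilon)$. For densities in this interval,*

$$
\frac{P_s(t)}{m(e^{-at})}\longrightarrow1\qquad\text{as }\ \varepsilon e^{at}\to0, \tag{2}
$$

*uniformly in $\rho,r,a,t$.*

*Proof.* Call a site complete if it succeeds in all $2d$ directions before it recovers. A given direction fails with probability $a(1-r)/(a+r-ar)\le a/r$. Sites are therefore complete independently, with probability at least $1-\varepsilon$. The outbreak lies in $\mathcal C$ and contains the cluster of complete occupied sites at the origin. This gives the bounds on $\rho_c$.

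Put $h=e^{-at}$ and $n=\lceil(\varepsilon h)^{-1/2}\rceil$, so that $n\varepsilon\to0$ and $nh\to\infty$. Let $f(k)=1-(1-h)^{\min(k,n)}$.

For a lower bound, fix $\eta$ and choose a connected subset of $\mathcal C$ that contains $0$ and has $\min(|\mathcal C|,n)$ sites. The epidemic is alive at time $t$ if all these sites are complete and one has $D_x>t$. Given the numbers of updates before recovery, these two events are independent, and both probabilities increase with those numbers. Harris–FKG gives

$$
P_s(t)\ge(1-\varepsilon)^n\,\mathbb E f(|\mathcal C|).
$$

For an upper bound, let $Y_x$ be the time that $x$ would need to succeed in all directions if it never recovered. It is a maximum of $2d$ exponential variables of rate $r$, so $\mathbb EY_x\le2d/r$ and $\mathbb EY_x^2\le4d/r^2$.

Suppose $|\mathcal C|\le n$. By Chebyshev's inequality, $\sum_{x\in\mathcal C}Y_x\le s:=4dn/r$ except with probability $1/n$. When this holds, all infections occur by time $s$, and survival requires $D_x>t-s$ for some $x\in\mathcal C$. By concavity in $h$, that event has probability at most $e^{as}f(|\mathcal C|)$. If $|\mathcal C|>n$, we use $1=f(|\mathcal C|)/f(n)$. Since $as=2n\varepsilon$,

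$$
P_s(t)\le\frac1n+\frac{e^{2n\varepsilon}}{f(n)}\,\mathbb E f(|\mathcal C|).
$$

To compare densities, explore $\mathcal C$ until $k\le n$ occupied sites have been found. Each such outcome is at most $(\rho/\rho^*)^k$ times as likely at $\rho$ as at $\rho^*$. Together with monotonicity in $\rho$, this gives

$$
\mathbb E_*f\le\mathbb Ef\le(1-\varepsilon)^{-n}\,\mathbb E_*f .
$$

Finally, $f(n)m(h)\le\mathbb E_*f\le m(h)$, with $f(n)\to1$. The term $1/n$ is negligible because $m(h)\ge h$. ∎

The transient is thus a static percolation quantity, independent of $r$, up to times of nearly $a^{-1}\ln(r/a)$. At the endpoint $r=1$ of the critical line we can follow the epidemic for all times. Set $\kappa=1/(6de)$ and

$$
H(u,t)=\min\Big\{1,\ e^{-at}\sum_{x\in\mathcal C}e^{u\ell(x)}\Big\}.
$$

**Theorem 2.** *Let $r=1$. For every sample and every $t\ge0$,*

$$
0.3\,H(\kappa a,t)\le P_s^\eta(t)\le H(2a,t), \tag{3}
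$$

*where the upper bound requires $a\le1/2$. At $\rho=\rho^*$, for all $a\in(0,1]$ and for $w=1$ or $w=|x|^2$,*

$$
0.3\,\Gamma(t/\kappa)\le P_s(t)\le\Gamma(t/4)+(1+t)^de^{-at/4}, \tag{4}
$$

$$
\tfrac12G_w(t/2)\le R_w(t)\le G_w(t/\kappa)+C . \tag{5}
$$

*Consequently each of $P_s$, $R_1$, $R_{|x|^2}$ has a power-law exponent if and only if its DyIP counterpart does, and the two exponents are equal.*

*Proof.* For $r=1$, all delays out of an occupied site equal its first waiting time. A self-avoiding path of $k$ steps in $\mathcal C$ therefore has as its delay a sum of $k$ independent unit exponentials. Using a shortest path to $x$ and the independence of $T(x)$ and $D_x$, we get

$$
\big\langle 1_{\{T(x)+D_x>t\}}\big\rangle\le e^{-at}\big\langle e^{aT(x)}\big\rangle\le e^{-at}(1-a)^{-\ell(x)} .
$$

For $a\le1/2$ we have $(1-a)^{-1}\le e^{2a}$. Summing over $x$ proves the upper bound in (3).

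For the lower bound we use the standard path counting of first-passage percolation [15]. The probability that some self-avoiding $k$-step path from $0$ has delay at most $\kappa k$ is bounded by

$$
(2d)^k(\kappa k)^k/k!\le3^{-k}. \tag{6}
$$

Summing over $k\ge1$, the event $F=\{T(x)\ge\kappa\ell(x)\text{ for all }x\in\mathcal C\}$ has probability at least $1/2$.

Let $A$ be the event that $D_x>t-\kappa\ell(x)$ for some $x\in\mathcal C$. It is a union of independent events with probabilities $p_x=\min\{1,e^{-at+\kappa a\ell(x)}\}$. Its probability is thus at least

$$
1-e^{-\sum_xp_x}\ge(1-e^{-1})\,H(\kappa a,t).
$$

Both $F$ and $A$ are increasing in the waiting times and the numbers of updates. Their intersection implies survival, so Harris–FKG completes the proof of (3).

If some $\ell(x)>t/\kappa$, then $H(\kappa a,t)=1$. If all $\ell(x)\le t/4$, then $H(2a,t)\le(1+t)^de^{-at/2}$. This gives (4), apart from the upper bound for $a>1/2$. That case follows from $a=1/2$, because raising $a$ shortens the $D_x$ and leaves $T$ unchanged.

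For (5), note that $\langle T(x)\rangle\le\ell(x)$. By Markov's inequality, a site with $\ell(x)\le t/2$ is infected by time $t$ with probability at least $1/2$. By (6), a site with $\ell(x)=k>t/\kappa$ is infected by time $t$ with probability at most $3^{-k}$. There are at most $(2k+1)^d$ such sites, each with $w\le k^2$, so their total contribution is bounded.

The exponents agree because the last term in (4) is negligible against Hammersley's bound. ∎

The mean number $I(t)$ of infectious sites is covered in time-integrated form. Independence of $T(x)$ and $D_x$ gives $\frac12R_1(t-1)\le\int_0^tI(s)\,ds\le R_1(t)/a$.

Because (3) is uniform in $a$, it also determines the crossover.

**Theorem 3.** *Let $r=1$ and $\rho=\rho^*$, and assume (1). Put*

$$
t_\times=\frac{d_\ell}{a}\ln\frac1a .
$$

*Then, with constants independent of both $a\in(0,1]$ and $t\ge0$,*

$$
P_s(t)\asymp
\begin{cases}
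e^{-\sigma at}, & t\le t_\times,\\[2pt]
(t-t_\times+1/a)^{-\delta}, & t\ge t_\times .
\end{cases} \tag{7}
$$

*Proof.* Write $y=a(t-t_\times)$, so that $e^{-at}=a^{d_\ell}e^{-y}$. For $a\ge1/2$ the right side of (7) is comparable to $(1+t)^{-\delta}$. By monotonicity in $a$, it suffices to prove the upper bounds for $a\le1/2$.

Suppose $y\le0$. The lower bound in (3) gives

$$
P_s(t)\ge0.3\,\mathbb P_*(|\mathcal C|\ge e^{at})\ge ce^{-\sigma at}.
$$

In the upper bound we separate the clusters in which some $\ell(x)>1/a$. This gives

$$
P_s(t)\le\Gamma(1/a)+\mathbb E_*\min\{1,e^{2-at}|\mathcal C|\}\le Ca^\delta+Ce^{-\sigma at}.
$$

Here $a^\delta=e^{-\sigma at_\times}\le e^{-\sigma at}$, which proves the first line of (7).

Suppose $y\ge0$, so that $t-t_\times+1/a=(1+y)/a$. With $n=(1+y/4)/a$, Eq. (3) gives

$$
P_s(t)\le\Gamma(n)+e^{2an-at}G_1(n)\le Cn^{-\delta}\big[1+(1+y/4)^{d_\ell}e^{-y/2}\big].
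$$

The bracket is bounded, which proves the upper bound.

For the lower bound take $n=(1+y)/(\kappa a)\ge1/a$. Each site with $\ell(x)>n$ has $e^{-at+\kappa a\ell(x)}\ge a^{d_\ell}$. Hence $H(\kappa a,t)=1$ if there are at least $n^{d_\ell}$ such sites. For any $K\ge1$, Markov's inequality bounds the probability of this from below by

$$
\mathbb P_*(|\mathcal C|\ge2Kn^{d_\ell})-\frac{G_1(n)}{Kn^{d_\ell}}
\ \ge\ \big[c(2K)^{-\sigma}-C/K\big]\,n^{-\delta}. \tag{8}
$$

Since $\sigma<1$, the bracket is positive for a large fixed $K$. ∎

| | $\delta$ | $d_\ell$ | $\sigma$ | $t_\times$ for $a=0.1$ | $t_\times$ for $a=0.95$ |
|---|---|---|---|---|---|
| $d=2$ | 0.092 | 1.68 | 0.055 | 39 | 0.09 |
| $d=3$ | 0.346 | 1.83 | 0.189 | 42 | 0.10 |

*Table I. Parameters of Eq. (7), calculated from the DyIP exponents quoted in Ref. [3], for the two recovery probabilities used there.*

Table I accounts for the long transient reported at $a=0.1$ and for its absence at $a=0.95$. For small $a$, the effective exponent of the right side of (7) is of order $\delta\ln(1/a)$ near $t_\times$. It then tends to $\delta$ from above, as the measured one does.

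The role of the lattice size can be read off from (3), which also holds on a torus. If all $\ell(x)\le1/a$, then $P_s^\eta(t)\asymp\min\{1,|\mathcal C|e^{-at}\}$ at all times, and no algebraic tail appears. The scaling estimate $\max\ell\sim L^z$ thus suggests that a lattice of side $L\gg a^{-1/z}$ is needed to leave the transient.

If the recovery rates are themselves disordered, the transient mechanism can dominate forever.

**Corollary.** *In the setting of Theorem 3, replace $a$ by independent frozen variables $a_x\in(0,1]$ with a common law satisfying $\mathbb P(a_x\le u)\asymp u^\alpha$ for $0<u\le1$, where $\alpha>0$. Then, for $t\ge1$,*

$$
P_s(t)\asymp t^{-\delta\min\{1,\ \alpha/d_\ell\}} .
$$

*Proof.* The extinction time is at least the larger, and at most the sum, of $\sup_{\mathcal C}T$ and $\sup_{\mathcal C}D_x$.

The first of these does not depend on the $a_x$. Its tail is at most $Ct^{-\delta}$, by (7) with $a=1$. It is at least $\Gamma(t/\kappa)/2\ge ct^{-\delta}$, by the event $F$ and (8).

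The second has tail $m(\mathbb Ee^{-a_0t})\asymp t^{-\alpha\sigma}$, because $\mathbb Ee^{-a_0t}\asymp t^{-\alpha}$. The slower of the two tails determines $P_s$. ∎

Uniformly distributed recovery probabilities have $\alpha=1<d_\ell$. They therefore replace the survival exponent $\delta$ by $\sigma$, although $d\nu>2$.

We now turn to $r<1$ and compare single samples with the disorder average. From here on the origin is not conditioned to be occupied, and $P_s^\eta=0$ if it is vacant. Under $\mathbb P$ the model is itself a homogeneous epidemic, in which a site proves immune with probability $1-\rho$ when first attacked.

Let $V_t$ count the sites with $T(y)\le t$. For $t=\infty$, "at most $t$" always means finite. This count includes attacked vacant sites. For an occupied origin it lies between the number infected by time $t$ and $2d+1$ times that number. For $h\in(0,1]$ define

$$
\varphi=1-(1-h)^{V_t},\qquad M^\eta(h,t)=\langle\varphi\rangle,\qquad M(h,t)=\mathbb E\varphi .
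$$

Call a site silent if its first update brings recovery and no successful trial. The set $\Lambda$ of silent sites is independent of $\eta$ and has density $q=a(1-r)^{2d}$. If $x$ is silent, $V_t$ does not depend on $\eta_x$.

**Theorem 4.** *Let $r<1$. For each integer $n\ge1$ there is $C_n=C_n(d,q)$ such that, for all $\rho$, $h$ and $t\le\infty$,*

$$
M(h,t)^n\le\mathbb E\big[M^\eta(h,t)^n\big]\le C_nM(h,t)^n .
$$

*Likewise $(\mathbb EV_t)^n\le\mathbb E[\langle V_t\rangle^n]\le C_n(\mathbb EV_t)^n$ for all $t<\infty$.*

The proof needs a lemma. Let $\zeta_x$ comprise all variables of site $x$, including $\eta_x$. A function has *order $k$* if it is a sum $g=\sum_{|S|=k}g_S$, where $g_S$ depends only on $(\zeta_x)_{x\in S}$ and has mean zero in each of these separately. We write $\|g\|^2=\mathbb Eg^2$.

Let the ghost set $\mathcal G$ contain each site independently with probability $h$. For a finite set $A$, let $\varphi_A$ be the probability, given $\zeta$, that some path from $A$ to $\mathcal G$ has delay at most $t$. Thus $\varphi=\varphi_{\{0\}}$.

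**Lemma.** *Let $b=2d+2$, and let $g$ have order $k$. Then*

$$
\mathbb E[\varphi g^2]\le b(k+1)M\|g\|^2 . \tag{9}
$$

*If $k\ge1$, then also*

$$
(\mathbb E[\varphi_Ag])^2\le bkM\,\mathbb E[\varphi_A]\,\|g\|^2 . \tag{10}
$$

*Proof.* The case $k=0$ is trivial. For $k\ge1$, we may assume that $g$ depends on finitely many sites and restrict all paths to a large box. The general case follows by enlarging the box and approximating $g$.

Let $U$ be the set of sites from which some path reaches $\mathcal G$ with delay at most $t$. Then $\mathbb P(x\in U)\le M$ for every $x$. Let $J$ consist of $U$ and its neighbors if $0\notin U$, and let $J$ be the whole box otherwise. Then $\mathbb P(x\in J)\le(2d+1)M+M=bM$.

Every final segment of such a path is again such a path. Hence, given $\mathcal G$, whether $U$ equals a prescribed set is decided by the variables on that set and its neighbors. The data $\mathcal F=(\mathcal G,J,(\zeta_x)_{x\in J})$ therefore determine $U$, and they leave the law of the variables outside $J$ unchanged.

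Condition on $\mathcal F$, and consider a term $g_S$ with $S\cap J=\emptyset$. It is orthogonal to constants and to every other term, since each other term misses a site of $S$. Therefore

$$
\mathbb E[g|\mathcal F]^2\le\mathbb E[g^2|\mathcal F]-\sum_{S\cap J=\emptyset}\|g_S\|^2 .
$$

Averaging gives

$$
\mathbb E\big[\mathbb E[g|\mathcal F]^2\big]\le\sum_S\mathbb P(S\cap J\ne\emptyset)\|g_S\|^2\le bkM\|g\|^2 .
$$

On $\{0\in U\}$ we have $\mathbb E[g|\mathcal F]=g$, which yields (9). The event $\{A\cap U\ne\emptyset\}$ is determined by $\mathcal F$, so the Cauchy–Schwarz inequality yields (10). ∎

*Proof of Theorem 4.* Put $W=M^\eta/M$. Let $u$ and $v$ be functions of $\eta$ alone, of orders $j$ and $k$. Define

$$
v'=\sum_{|S|=k}v_S\,1_{\{|S\cap\Lambda|\le j\}} .
$$

We claim that $\mathbb E[\varphi uv]=\mathbb E[\varphi uv']$. Condition on all variables other than $\eta$. If $|S\cap\Lambda|>j$, then each term $u_{S'}$ misses some silent site $x\in S$. Neither $\varphi$ nor $u_{S'}$ depends on $\eta_x$, so averaging over $\eta_x$ annihilates $\varphi u_{S'}v_S$. This proves the claim.

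As a function of $\zeta$, $v'$ still has order $k$. Moreover $\|v'\|^2=p_{kj}\|v\|^2$, where $p_{kj}=\mathbb P(\mathrm{Bin}(k,q)\le j)$. Cauchy–Schwarz and two applications of (9) give

$$
|\mathbb E[Wuv]|\le b\sqrt{(j+1)(k+1)\,p_{kj}}\ \|u\|\,\|v\| . \tag{11}
$$

For a general function $u$ of $\eta$, with order-$k$ components $u_k$, put

$$
N_s(u)=\sum_{k\ge0}(k+1)^s\|u_k\| .
$$

Chernoff's bound gives $p_{kj}\le e^{-qk/8}$ for $k\ge2j/q$. Hence, for $s\ge0$,

$$
\sum_k(k+1)^{s+1/2}\sqrt{p_{kj}}\le C(s,q)\,(j+1)^{s+3/2}.
$$

Inequality (11) bounds the norm of the order-$k$ component of $Wu_j$. Summing over $k$ and $j$ gives $N_s(Wu)\le K_sN_{s+2}(u)$, where $K_s=bC(s,q)$. Since $N_s(1)=1$, iteration yields

$$
\mathbb EW^n\le N_0(W^n)\le K_0K_2\cdots K_{2n-2}.
$$

The lower bounds are Jensen's inequality. The upper bound for $V_t$ follows from Fatou's lemma as $h\to0$, since $\varphi/h\uparrow V_t$. ∎

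Theorem 4 excludes multiscaling, in which rare samples dominate the higher moments. The same estimates show that the averaged time dependence is the typical one.

**Theorem 5.** *Let $\rho>\rho^*$ and $r<1$. Suppose that, for some $\delta,\theta_{\rm R}>0$, the averages obey*

$$
P_s(t)=t^{-\delta+o(1)},\qquad\mathbb EV_t=t^{\theta_{\rm R}+o(1)},\qquad M(h,\infty)=h^{\delta/(\delta+\theta_{\rm R})+o(1)} \tag{12}
$$

*as $t\to\infty$ and $h\to0$. Then, for almost every sample whose origin lies in the infinite occupied cluster,*

$$
P_s^\eta(t)=t^{-\delta+o(1)},\qquad\langle V_t\rangle=t^{\theta_{\rm R}+o(1)} .
$$

*Proof.* Let $Q_L=[-L,L]^d\cap\mathbb Z^d$, and let $\pi(L)$ be the probability that $T$ is finite somewhere on its boundary. We first show that, uniformly in $h$ and $t$,

$$
\mathbb P\Big(|\mathcal C|=\infty,\ M^\eta(h,t+1)<e^{-CL^{d+1}}M(h,t)\Big)\le C\pi(L)+Ce^{-cL}. \tag{13}
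$$

Write $M=M(h,t)$. Since $M^\eta\ge h$, we may assume $M\ge2h|Q_L|$.

*A large seed is self-averaging.* Put $Z^\eta=\langle\varphi_{Q_L}\rangle$ and $Z=\mathbb EZ^\eta\ge M$. Consider a path from $0$ to a ghost outside $Q_L$. Its part before first reaching the boundary uses only variables in $Q_{L-1}$. Its part after last leaving $Q_L$ uses none of them. By independence, $M\le h|Q_L|+\pi(L)Z$, and so $M/Z\le2\pi(L)$.

Now let $v$ be the order-$k$ component of $Z^\eta$, with $k\ge1$. Replacing $v$ by $v'$ with $j=0$, and using (10), gives $\|v\|^2\le bk(1-q)^kMZ$. Summing over $k$ gives $\mathrm{Var}\,Z^\eta\le bMZ/q^2$. Chebyshev's inequality then gives

$$
\mathbb P(Z^\eta<M/2)\le8b\,\pi(L)/q^2 .
$$

*A single seed can imitate a large one.* We use local uniqueness in supercritical percolation [16]. Except with probability $Ce^{-cL}$, any two sites of $Q_L$ that have occupied paths to the boundary of $Q_{2L}$ are connected by an occupied path inside $Q_{2L}$. Assume this and $|\mathcal C|=\infty$. Put $n=|Q_{2L}|$ and fix $x\in Q_L$.

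If $x$ has no occupied path to that boundary, it reaches a ghost with probability at most $hn\le nM^\eta(h,t+1)$.

Otherwise take an occupied path $\gamma$ from $0$ to $x$ with at most $n$ sites. If $x$ reaches a ghost by time $t$, then either $\gamma$ contains a ghost, or a neighbor of $\gamma$ reaches one by time $t$ while avoiding $\gamma$. This event is independent of the dynamics on $\gamma$. With probability at least $(r^{2d}/2n)^n$, every site of $\gamma$ has all its delays at most $1/n$. When both events occur, the origin reaches a ghost by time $t+1$.

Summing over $x$ gives

$$
Z^\eta\le n\,(2n/r^{2d})^n\,M^\eta(h,t+1).
$$

This proves (13). Letting $h\to0$ gives the same statement for $\langle V_{t+1}\rangle$ and $\mathbb EV_t$.

*Passing to exponents.* By (12), $\pi(L)\le\mathbb P(V_\infty\ge L)\le2M(1/L,\infty)$ decays at least as a power of $L$. Take $s_i=\exp(i^B)$ and $L_i=\lceil i^{B/(d+2)}\rceil$. For large $B$, the right side of (13) is summable in $i$, while $e^{CL_i^{d+1}}=s_i^{o(1)}$.

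Markov's inequality shows that any non-negative sample quantity exceeds $i^2=s_i^{o(1)}$ times its mean with probability at most $i^{-2}$. Apply both estimates along $t=s_i$, and along $(h,t)=(1/s_i,\infty)$. By the Borel–Cantelli lemma, monotonicity, and $\ln s_{i+1}/\ln s_i\to1$, almost surely on $\{|\mathcal C|=\infty\}$,

$$
\langle V_t\rangle=t^{\theta_{\rm R}+o(1)},\qquad M^\eta(h,\infty)=h^{\delta/(\delta+\theta_{\rm R})+o(1)},\qquad P_s^\eta(t)\le t^{-\delta+o(1)} .
$$

It remains to bound $P_s^\eta$ from below. If $V_\infty>V_t$, the epidemic is alive at time $t$. Hence

$$
P_s^\eta(t)\ge M^\eta(h,\infty)-M^\eta(h,t)\ge M^\eta(h,\infty)-h\langle V_t\rangle .
$$

Choose $h=t^{-(1+\lambda)(\delta+\theta_{\rm R})}$ with $\lambda>0$. The first term is $t^{-(1+\lambda)\delta+o(1)}$, and the second is smaller by a factor $t^{-\lambda\theta_{\rm R}+o(1)}$. Letting $\lambda\downarrow0$ completes the proof. ∎

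## IV. Conclusion

We have proved, in every dimension, that the SIR model at the site percolation threshold has the spreading exponents of DyIP. The transient that precedes them is the percolation magnetization at field $e^{-at}$, both at the threshold and on the adjacent critical line.

Given the percolation laws (1), the transient is exponential and lasts until $t_\times=d_\ell\,a^{-1}\ln(1/a)$. Equation (7) suggests plotting $a^{-\delta}P_s$ against $at-d_\ell\ln(1/a)$, since all recovery rates then fall within constant factors of a single curve. The same laws imply that recovery-rate disorder with $\alpha<d_\ell$ changes the survival exponent. The robustness reported in Refs. [3–5] therefore does not extend to all uncorrelated disorder.

Some questions remain open. The laws (1) and (12) are the standard scaling hypotheses, and we do not derive them. Even the existence of the shortest-path exponent $z$ was established only recently, on the triangular lattice [17]. For $r<1$, Theorems 4 and 5 reduce the diluted model to a homogeneous epidemic, but they do not prove that this epidemic has the DyIP exponent values. That universality question arises already without dilution. Mobile agents lie outside our method, because they destroy the independence of the site variables.
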